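\documentclass[amsmath,amssymb,onecolumn]{revtex4}
\begin{document}

\title{Plasma effect on images of every order and particle acceleration
for rotating Einstein-Born-Infeld black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study light in a homogeneous plasma around a general stationary, axisymmetric black hole, with no expansion in spin, charge, plasma density or deflection angle. Under one inequality on the equatorial metric, we prove that plasma increases the photon orbit radius, the deflection at fixed closest approach and the position of the outermost image of every order. The rotating Einstein-Born-Infeld (EBI) metric of Newman and Janis type obeys this inequality for all charges, spins and couplings. The shadow edge satisfies $1<\theta_\infty/\theta_\infty^{\rm vac}\le1/n$, where $n$ is the refractive index at infinity. For the EBI metric this ratio grows strictly with spin, and rapidly rotating extremal holes attain the upper bound. The relative plasma effect is therefore largest at extremality, where it had been reported to disappear. We derive the extremal deflection law in plasma and show that plasma spreads the high-order images exactly when the near-horizon condition for unbounded collision energy holds for marginally bound particles. Since the Newman-Janis metric does not solve the field equations, we also obtain the collision threshold and the vacuum lensing coefficient of the exact extremal horizons of the full Born-Infeld theory. The leading shift of the threshold has the opposite sign to the Newman-Janis prediction, and the lensing coefficient, at most $\sqrt3$ for Kerr-Newman, is unbounded.
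\end{abstract}
\maketitle

\section{Introduction}

The region just outside a rotating black hole can be probed by the particles that collide there and by the light that returns from it. Ba\~nados, Silk and West (BSW) found that the centre-of-mass (CM) energy of a collision is unbounded near an extremal Kerr horizon if one particle has a critical angular momentum \cite{BSW}. The Kerr-Newman case was treated in \cite{Wei}, and general horizons in \cite{Zas,HB}.

Strong lensing is usually described by Bozza's logarithmic expansion \cite{Bozza}. In a homogeneous cold plasma a photon moves like a massive particle \cite{KL}, and Tsupko and Bisnovatyi-Kogan showed that the relativistic images of a Schwarzschild lens then move outward \cite{TB}. Inhomogeneous plasma in spherical symmetry was treated in \cite{FBT}. Shadows of rotating holes in plasma were computed in \cite{PT,BE,McM}; the last of these works attributes the growth of the shadow to a factor $1/n$ in the celestial coordinates. At extremality the logarithmic law can fail. Feleppa, Bozza and de Graaf \cite{FBG} derived the power law that replaces it in vacuum (for Kerr see also \cite{BWF,Chow}).

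Babar, Atamurotov, Islam and Ghosh \cite{Babar} examined both phenomena for the rotating Einstein-Born-Infeld (EBI) metric of \cite{Lomb}. For sample parameters they found that plasma increases the photon orbit radius, the deflection angle, the lensing coefficients, and the positions and separation of the images. They also concluded, as Liu, Ding and Jing had for Kerr \cite{Liu}, that the effect weakens with prograde spin and disappears at extremality. Their metric is generated by the Newman-Janis algorithm and is not a solution of the EBI equations. Actual solutions have since been found numerically \cite{CW}, and Hale, Hennigar and Kubiz\v n\'ak obtained the extremal near-horizon geometry exactly \cite{HHK}.

In this paper we prove the outward shift for a general class of black holes and for images of every order. We show that its relative size increases with spin, and that the trends reported for the separation and for the coefficient $\bar a$ can reverse. We also apply the extremal results to the exact horizons.

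The paper is organized as follows. Sec.~\ref{geo} describes the geometries, Sec.~\ref{acc} the collision thresholds and Sec.~\ref{lens} the lensing results. We conclude in Sec.~\ref{con}. Three calculations are given in the appendices. We set $G=c=1$.

\section{Geodesics of rotating EBI black holes}\label{geo}

Consider a stationary, axisymmetric, reflection symmetric black hole with equatorial metric
\begin{equation}
ds^2=-A\,dt^2+B\,dr^2+C\,d\phi^2-2D\,dt\,d\phi ,
\end{equation}
and put $\Delta=AC+D^2$, $N^2=\Delta/C$ and $\omega=D/C$. For $r>r_H$ the functions are smooth and $B,C,\Delta>0$. At infinity $A$, $B$ and $C/r^2$ are $1+O(1/r)$, and $D=O(1/r)$. At the horizon $N\to0$, $C\to C_H>0$ and $\omega\to\Omega_H$. A particle of mass $\mu$, or a photon in a plasma of constant frequency $\omega_e=\mu$, obeys
\begin{gather}
\Delta\dot t=CE-DL,\qquad \Delta\dot\phi=DE+AL,\label{eom}\\
B\dot r^2=W\equiv E\dot t-L\dot\phi-\mu^2=\frac{(E-\omega L)^2}{N^2}-\frac{L^2}{C}-\mu^2 .\label{W}
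\end{gather}
As in \cite{Babar}, light is a minimally coupled probe. We write
\begin{equation}
x=\mu/E,\qquad n=\sqrt{1-x^2},\qquad \ell=L/E,\qquad u=\ell/n .
\end{equation}
Here $u$ is the impact parameter, and $1/x$ is the $\tilde E$ of \cite{Babar}. We take $L>0$; the other rays follow from $\phi\to-\phi$.

Our general lensing results use one hypothesis:
\begin{equation}
A'(r)+\Omega D'(r)>0\quad\text{for all }r\ge r_0>r_H,\text{ whenever }\partial_t+\Omega\partial_\phi\text{ is causal at }r_0 .\tag{H}
\end{equation}
For a static metric it says that gravity is attractive. It persists for slow rotation, that is, when $r^2A'$ has a positive lower bound and $r^2|D'|$ is small enough. Integrating (H) to infinity gives $A+\Omega D<1$ for every causal $\Omega$. The choice $\Omega=\omega$ gives $N<1$.

\subsection{Newman-Janis metric}

The metric of \cite{Lomb,Babar} is the Kerr metric with $M$ replaced by a function $m(r)$. With $\psi=2m/r$,
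\begin{gather}
A=1-\psi,\quad B=r^2/\Delta,\quad C=r^2+a^2+a^2\psi,\quad D=a\psi,\quad \Delta=r^2-2mr+a^2,\label{NJ}\\
m'=\beta^2\Big(\sqrt{r^4+Q^2/\beta^2}-r^2\Big),\qquad m(\infty)=M .\label{mBI}
\end{gather}
Here $Q$ is the charge, $\beta$ the Born-Infeld parameter and $J=Ma$. Differentiation gives
\begin{equation}
rm''=-2\eta m',\qquad \eta=r^2\big/\sqrt{r^4+Q^2/\beta^2}\le1 .\label{eta}
\end{equation}

Every metric (\ref{NJ}) with $m'\ge0$ and $m''\le0$ obeys (H); we leave aside only the static extremal case. Indeed $m-rm'$ is nondecreasing, and at the outer horizon it equals $a^2/r_H+\Delta'(r_H)/2>0$. Hence $\psi'<0$. The norm of $\partial_t+\Omega\partial_\phi$ is $-1+(r^2+a^2)\Omega^2+\psi(1-a\Omega)^2$, so a causal $\Omega$ has $a\Omega<1$. Therefore
\begin{equation}
A'+\Omega D'=-\psi'\,(1-a\Omega)>0 .
\end{equation}

\subsection{Exact extremal horizons}\label{exact}

The solution of \cite{HHK} belongs to the full Born-Infeld Lagrangian. That Lagrangian includes a term $(F_{\mu\nu}{\star F}^{\mu\nu})^2$, which is omitted in \cite{Babar} and does not affect (\ref{mBI}). All our statements about exact horizons refer to the full theory. In rescaled variables, Eqs.~(2.2) and (5.2)--(5.6) of \cite{HHK} read
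\begin{gather}
ds^2=\Gamma\Big[\sigma\Big(-\rho^2dt^2+\frac{d\rho^2}{\rho^2}\Big)+\frac{\sigma\,d\tau^2}{P}+\frac{4P}{k^2\sigma}(d\phi+k\rho\,dt)^2\Big],\label{NH}\\
\mathsf A=q\cos\vartheta\,(d\phi+k\rho\,dt),\qquad q=\frac{e\beta\Gamma}{k},\qquad \vartheta=2\int_0^\tau\frac{d\tau}{S},\\
\tau P'-P=-\sigma+\lambda\sigma(\sigma-S).\label{Peq}
\end{gather}
Here $\sigma=1+\tau^2$, $S=\sqrt{\sigma^2-e^2}$, $\lambda=2\beta^2\Gamma$, and $P(\tau)$ is even. The equator is $\tau=0$. The field there is purely electric, with strength $e\beta$ and $0\le e<1$.

Eq.~(\ref{Peq}) and its derivative give
\begin{equation}
P_0\equiv P(0)=1-\lambda\big(1-\sqrt{1-e^2}\big),\qquad P''=-2-2\lambda\frac{(\sigma-S)^2}{S}.\label{P0}
\end{equation}
Thus $P$ is concave, and a spherical horizon exists exactly when $P_0>0$. Its poles are the zeros $\pm\tau_0$ of $P$, with $\tau_0\le1$. They are regular when
\begin{equation}
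k=\frac{|P'(\tau_0)|}{1+\tau_0^2}=\frac{2(\tau_0+\lambda I)}{1+\tau_0^2},\qquad I=\int_0^{\tau_0}\frac{(\sigma-S)^2}{S}\,d\tau .\label{k}
\end{equation}
The charge integrals were left unevaluated in \cite{HHK}. In Appendix~\ref{appC} we reduce them to
\begin{equation}
Q^2=\frac{\Gamma}{k^2}\,\frac{\lambda e^2}{2}\sin^2\vartheta_0,\qquad
J=\frac{\Gamma}{k^2}\Big(\tau_0+\frac{\lambda I}{2}-\frac{\lambda e^2}{8}\sin2\vartheta_0\Big),\label{JQ}
\end{equation}
where $\vartheta_0=\vartheta(\tau_0)$.

\section{Particle acceleration near extremal EBI black holes}\label{acc}

Let $z=r-r_H$. By a rotating extremal horizon we mean one with $\Omega_H>0$ and
\begin{equation}
N'\to N_1>0,\quad \omega'\to-\omega_1<0,\quad z^2B\to\Gamma>0,\quad zC'\to0\qquad(z\to0).\label{ext}
\end{equation}
No further smoothness is assumed. Define
\begin{equation}
k=\frac{\omega_1\sqrt\Gamma}{N_1},\qquad \zeta_H=\frac{k}{\Omega_H\sqrt\Gamma},\qquad X=\zeta_H^2-\frac1{\Omega_H^2C_H}.\label{X}
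\end{equation}
If the near-horizon limit is (\ref{NH}), these $\Gamma$ and $k$ are the constants appearing there. A critical orbit, $E=\Omega_HL$, has $W\to E^2X-\mu^2$ at the horizon.

Consider two neutral ingoing particles of mass $m_0$, with $E_i$ and $L_i$ measured per unit mass, and put $\zeta_i=(E_i-\omega L_i)/N$. Their CM energy is given by
$E_{\rm c.m}^2/2m_0^2=1+\zeta_1\zeta_2-L_1L_2/C-\sqrt{W_1W_2}$.
If only the first is critical, we recover the known limit \cite{Zas,HB}
\begin{equation}
\frac{NE_{\rm c.m}^2}{2m_0^2}\to(E_2-\Omega_HL_2)\Big(E_1\zeta_H-\sqrt{E_1^2X-1}\Big)>0 .
\end{equation}
Sufficiently energetic critical particles can approach the horizon exactly when $X>0$. Marginally bound ones ($E_1=1$) can do so when $X>1$ and cannot when $X<1$. We now evaluate $X$ for both geometries.

\subsection{Threshold of the Newman-Janis metric}

Put $f=a^2/r_H^2$. The conditions $\Delta=\Delta'=0$ give $2m'(r_H)=1-f$, and (\ref{eta}) gives $\Delta''/2=1-2m'(1-\eta)\le1$. The critical orbit with $E=1$ has
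\begin{equation}
r^2W=\frac{(r^2-r_H^2)^2}{\Delta}-\frac{r_H^4}{a^2}-x^2r^2,\qquad\text{so}\qquad X=\frac{4}{f+\eta_H(1-f)}-\frac1f .\label{XNJ}
\end{equation}
Since $\Delta\le(r-r_H)^2$, we have $r^2W\ge(r+r_H)^2-x^2r^2-r_H^4/a^2$. This bound increases with $r$ for $x\le1$. The critical orbit therefore runs from infinity to the horizon whenever
\begin{equation}
x^2<4-1/f .\label{access}
\end{equation}
For Kerr-Newman $\eta_H=1$, and $X>0$ and $X>1$ become the familiar conditions $a>M/2$ and $a>M/\sqrt3$ \cite{Wei,HB}.

\subsection{Threshold of the exact horizons}

The metric (\ref{NH}) has $C_H=4\Gamma P_0/k^2$, so
\begin{equation}
\Omega_H^2X=\frac{k^2}{\Gamma}\Big(1-\frac1{4P_0}\Big).\label{Xex}
\end{equation}
The near-horizon solution does not fix $\Omega_H$, but the sign of $X$ does not depend on it. \emph{At any coupling, an exact extremal EBI horizon admits equatorial BSW collisions of neutral particles if and only if}
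\begin{equation}
\beta^2\Gamma\big(1-\sqrt{1-e^2}\big)<\tfrac38 .\label{thr}
\end{equation}

Eqs.~(\ref{JQ}) at $P_0=1/4$ give the threshold curve in the $(J,Q)$ plane. For small $\nu=9/(16\beta^2Q^2)$, Appendix~\ref{appC} gives the threshold values
\begin{align}
\frac{J}{Q^2}&=\frac23\Big[1+\frac{238-405\arctan\frac12}{1024}\,\nu+O(\nu^2)\Big]&&\text{(exact horizon)},\label{thr1}\\
\frac{J}{Q^2}&=\frac23\Big[1-\frac{39}{80}\,\nu+O(\nu^2)\Big]&&\text{(Newman-Janis)}.\label{thr2}
\end{align}
The first coefficient is positive, about $0.049$. Born-Infeld nonlinearity thus raises the angular momentum needed for the BSW effect, whereas the Newman-Janis metric predicts a decrease about ten times as large.

\section{Strong-field lensing}\label{lens}

Let $0\le x<1$ and assume (H). By (\ref{W}), a future-directed ray has $W>0$ exactly where
\begin{equation}
V\equiv\omega\ell+N\sqrt{\ell^2/C+x^2}<1 .
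\end{equation}
The function $V$ is convex in $\ell$ and is below $1$ at $\ell=0$. So $V=1$ has at most one positive root $\ell(r,x)$, and that root is simple. We set $\ell(r,x)=\infty$ if there is none, and write $u(r,x)=\ell(r,x)/n$. A ray from infinity turns at the largest $r_0$ with $u(r_0,x)=u$, and its deflection is
\begin{equation}
\alpha=2\int_{r_0}^\infty\frac{\sqrt B\,\dot\phi}{\sqrt W}\,dr-\pi .\label{alpha}
\end{equation}
Circular orbits are the critical points of $u(r,x)$ in $r$. The outermost one is the photon orbit $r_m(x)$.

We compare rays of different frequency that share a turning point $r_0$, labelling them by their angular velocity $\Omega$ there. A common rescaling of $E$, $L$ and $\mu$ does not change the orbit, so we may set $\dot t(r_0)=1$. With a subscript $0$ for values at $r_0$,
\begin{equation}
E=A_0+\Omega D_0<1,\qquad L=\Omega C_0-D_0,\qquad \mu^2=E-\Omega L .\label{fam}
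\end{equation}
The last relation reads $\Omega\ell=1-x^2E$, so $\Omega>0$. Using
\begin{equation}
\partial_\Omega\mu^2=-2L,\qquad EC_0-LD_0=\Delta_0,\qquad ED_0+LA_0=\Omega\Delta_0,\label{aux}
\end{equation}
we obtain $\partial_\Omega\ell=\Delta_0/E^2$ and $\partial_\Omega x^2=-2\Omega\Delta_0/E^3$. As $\Omega$ rises to its null value, $L$ and $E=\mu^2+\Omega L$ stay positive and $x$ falls to zero. Hence, if $\ell(r_0,x)$ is finite for one $x$, it is finite for all smaller $x$. It is also finite for larger $x$, because $V$ increases with $x$. At fixed $r_0$ we find
\begin{equation}
\frac{\partial\ell}{\partial x^2}<0,\qquad
\frac{\partial\ln u}{\partial x^2}=\frac{1-\Psi}{2(1-x^2)(1-x^2\Psi)}>0,\qquad \Psi=A_0+\Omega D_0\in(0,1).\label{du}
\end{equation}

The shape of the orbit is controlled by the identity
\begin{equation}
\tfrac12\dot\phi\,\partial_\Omega W-W\,\partial_\Omega\dot\phi=\frac{\Delta_0}{\Delta}\Big[(A+\Omega D)-(A_0+\Omega D_0)\Big].\label{key}
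\end{equation}
To derive it, note that $(\dot t,\dot\phi)$ at radius $r$ is the image of $(1,\Omega)$ under a linear map of determinant $\Delta_0/\Delta$. Hence
\begin{equation}
\dot t\,\partial_\Omega\dot\phi-\dot\phi\,\partial_\Omega\dot t=\Delta_0/\Delta .\label{wr}
\end{equation}
The part $E\dot t-L\dot\phi$ of $W$ is a quadratic form with derivative $2(E\partial_\Omega\dot t-L\partial_\Omega\dot\phi)$. By (\ref{wr}) it contributes $-E\Delta_0/\Delta$ to the left side of (\ref{key}). By (\ref{eom}) and (\ref{aux}), the part $-\mu^2$ contributes
\[
L\dot\phi+\mu^2\partial_\Omega\dot\phi=\frac{E(DD_0+AC_0)+L(DA_0-AD_0)}{\Delta}=\frac{\Delta_0}{\Delta}(A+\Omega D).
\]
This proves (\ref{key}). By (H), its right side is positive for $r>r_0$.

At a point $r>r_0$ with $W\ge0$, neither $\dot t$ nor $\dot\phi$ can pass from positive values to zero. For $\dot t=(E-\omega L)/N^2$ this follows from (\ref{W}) and $L>0$. If $\dot\phi=0$ and $\dot t>0$, then (\ref{wr}) gives $\partial_\Omega\dot\phi>0$, and (\ref{key}) forces $W<0$.

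Now fix $0\le x_1<x_2<1$, and take a ray with $x=x_2$ that comes from infinity and turns at $r_0$. It has $W,\dot t,\dot\phi>0$ for all $r>r_0$. Raise $\Omega$ until $x=x_1$. By (\ref{key}), $W/\dot\phi^2$ increases at each $r>r_0$ as long as the three quantities stay positive. Together with the preceding paragraph, this shows that none of them reaches zero. The integrand of (\ref{alpha}) therefore decreases pointwise, and we conclude:

\medskip
\noindent(i) \emph{If a ray with $x=x_2$ is scattered with closest approach $r_0$, so is exactly one ray with $x=x_1$. The ray in the denser plasma has the larger impact parameter and the larger deflection.}
\medskip

At the turning point, $W'(r_0)/\Omega^2=C_0'-2D_0'/\Omega-A_0'/\Omega^2$. The $\Omega$ derivative of this expression is $2(A_0'+\Omega D_0')/\Omega^3>0$. For $x=x_2$ we have $W'(r_0)\ge0$ at every $r_0\ge r_m(x_2)$, so for $x=x_1$ we have $W'(r_0)>0$ there. Hence:

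\medskip
\noindent(ii) \emph{If $r_m(x_2)$ lies outside the horizon, then $r_m(x_1)<r_m(x_2)$.}

\subsection{Observables}

For a distant source and observer, an image corresponds to a prescribed deflection $\Theta>0$ and appears at the angle $\theta=u/D_{OL}$, where $D_{OL}$ is the distance to the lens. Weak-field images have small $\Theta$, and each additional loop adds $2\pi$.

\medskip
\noindent(iii) \emph{For every $\Theta>0$, the outermost image with deflection $\Theta$ moves strictly outward as $x$ increases.}
\medskip

Let the image at $x_1$ have turning point $r_0$ and impact parameter $u_1$. Let $r_*$ be the outermost point at which $u(r,x_2)$ attains its minimum over $[r_0,\infty)$. By (\ref{du}),
\[
u_*\equiv u(r_*,x_2)>u(r_*,x_1)\ge u_1 .
\]
If $r_*=r_0$, the ray $(u_*,x_2)$ has $\alpha>\Theta$ by (i). If $r_*>r_0$, it spirals onto a circular orbit and $\alpha=\infty$. As $u$ decreases from infinity, $\alpha$ starts at zero and is continuous until the first such spiralling ray, where it diverges. In either case $\alpha=\Theta$ at some $u\ge u_*$, which proves (iii). The argument also shows that plasma increases $\alpha$ at fixed $u$ whenever $\alpha(u,x_2)$ is a decreasing function of $u$.

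The shadow edge is $\theta_\infty=u_c/D_{OL}$, where $u_c=\ell_c/n$ and $\ell_c(x)=\inf_r\ell(r,x)$. As $r\to r_H$, $\ell(r,x)$ tends to $1/\Omega_H$ if $\Omega_H>0$ and to infinity otherwise. This limit does not depend on $x$. Either the infimum equals this limit, or it is attained outside the horizon, where the strict inequalities (\ref{du}) apply. Therefore:

\medskip
\noindent(iv) \emph{The angle $\theta_\infty$ increases strictly with $x$, and for $x>0$}
\begin{equation}
1<\frac{\theta_\infty(x)}{\theta_\infty(0)}\le\frac1n ,\label{bound}
\end{equation}
\emph{with equality if and only if $\ell_c(x)=1/\Omega_H$.}
\medskip

Equality is impossible at a nondegenerate horizon. There $N\propto\sqrt z$ dominates $\omega-\Omega_H=O(z)$, so $V>1$ just outside the horizon when $\ell=1/\Omega_H$. Equality does hold for every extremal metric (\ref{NJ}), (\ref{mBI}) that satisfies (\ref{access}). This includes all frequencies when $a\ge r_H/\sqrt3$.

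For the metrics (\ref{NJ}) the bound extends to every inclination $\theta_o$. The motion separates \cite{PT,BE}. With $p=nE$, the ray at the screen point $(s_1,s_2)$ has $L=-ps_1\sin\theta_o$ and radial potential
\begin{gather*}
\mathcal R=\Pi^2-\Delta(\mu^2r^2+\mathcal K),\qquad \Pi=E(r^2+a^2)-aL,\\
\mathcal K=p^2s_2^2+(aE\sin\theta_o+ps_1)^2+a^2\mu^2\cos^2\theta_o .
\end{gather*}
The shadow $\mathcal S(x)$ is the set of points with $\mathcal R>0$ for all $r>r_H$, and on it $\Pi>0$. In the normalization $p=1$ we have $\mu^2=E^2-1$, the function $\Pi$ increases with $E$, and $\partial_E\mathcal R=4mr\Pi>0$. So the shadow grows with $E=1/n$. In the normalization $E=1$, replacing the ray by the vacuum ray at $(ns_1,ns_2)$ keeps $\Pi$ fixed and increases $\mathcal R$. Thus
\begin{equation}
\mathcal S(0)\subseteq\mathcal S(x)\subseteq n^{-1}\mathcal S(0).
\end{equation}

\subsection{Dependence on the spin}

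Let $a>0$ denote prograde and $a<0$ retrograde rays. In Appendix~\ref{appA} we prove:

\medskip
\noindent(v) \emph{Fix $0<x<1$ and a mass function with $m'\ge0$ and $m''\le0$. The ratio $\theta_\infty(x)/\theta_\infty(0)$ increases strictly with $a$ on any interval where the outer horizon is nondegenerate.}
\medskip

This covers Kerr, Kerr-Newman and the EBI metric. It agrees with Table~V of \cite{Babar}: for the smaller charge and $\tilde E=1.2$, the entries at $a/M=0$, $0.2$ and $0.6$ give the ratios $1.56$, $1.58$ and $1.64$, while $1/n=1.81$. The absolute shift in that table decreases with spin, but (iv) shows that it does not vanish at extremality. If Sgr~A* were an extremal Kerr hole with the mass and distance used there, this plasma would move the prograde edge from $10.1\,\mu$as to $18.3\,\mu$as.

\subsection{Extremal black holes}

Suppose that (\ref{ext}) holds, that $x^2<X$, and that the critical ray has $W>0$ for all $r>r_H$. Hypothesis (H) is not needed here. Then $u_c=1/(n\Omega_H)$, and Appendix~\ref{appB} gives
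\begin{equation}
\alpha\sim\frac{\mathcal A(x)}{u/u_c-1}\quad(u\downarrow u_c),\qquad \mathcal A(x)=2\Omega_H\sqrt{\Gamma\,(X-x^2)} .\label{pole}
\end{equation}
The case $x=0$ is the leading term found for smooth horizons in \cite{FBG}. For Kerr $\mathcal A=\sqrt{3-x^2}$. The images that accumulate at $\theta_\infty$ obey, after $w\to\infty$ loops,
\begin{equation}
\theta_w-\theta_\infty\sim\frac{\sqrt\Gamma}{\pi wD_{OL}}\sqrt{\frac{X-x^2}{1-x^2}} .
\end{equation}
The derivative of $(X-x^2)/(1-x^2)$ with respect to $x^2$ has the sign of $X-1$. Comparison with Sec.~\ref{acc} gives:

\medskip
\noindent(vi) \emph{Plasma spreads the high-order images if $X>1$ and compresses them if $X<1$. These are the cases in which marginally bound critical particles can, and cannot, approach the horizon.}
\medskip

Both cases occur for the EBI metric. By (\ref{XNJ}) and (\ref{access}), the images spread for $f>1/3$. They are compressed for $1/4<f<1/3$ when $x^2<4-1/f$ and $\beta$ is large.

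Plasma can also lower the coefficient in the logarithmic law $\alpha\sim-\bar a\ln(u/u_c-1)$, where $\bar a^2=2B\dot\phi^2/W''$ on the critical circular orbit. Take extremal Kerr-Newman with $M=1$ and $0<a<1/2$. In vacuum $r_m=2-2a$ and $\ell_c=4-3a$, so $\bar a^2=2(1-a)^3/(1-2a)^3$. This diverges as $a\to1/2$. For fixed $x>0$ and $a=1/2$ we have $X=0<x^2$, so the critical orbit lies outside the horizon. It is a root of even order of the quartic $r^4\dot r^2$, whose constant term $-Q^2(\ell_c-a)^2$ is negative. The root is therefore double, and $\bar a$ stays finite near $a=1/2$. Hence $\bar a(x)<\bar a(0)$ for $a$ slightly below $1/2$. By continuity the same holds for nearby nonextremal EBI metrics with large $\beta$.

For a black hole with the exact horizon (\ref{NH}), the unknown $\Omega_H$ cancels from the vacuum coefficient. Eqs.~(\ref{Xex}) and (\ref{pole}) give
\begin{equation}
\mathcal A(0)=k\sqrt{4-1/P_0},\label{Aex}
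\end{equation}
with $P_0$ and $k$ from (\ref{P0}) and (\ref{k}). In the Maxwell limit $k=2\tau_0/(1+\tau_0^2)\le1$ and $P_0\le1$, so $\mathcal A(0)\le\sqrt3$.

\medskip
\noindent(vii) \emph{The coefficient (\ref{Aex}) is unbounded on the family of exact EBI horizons.}
\medskip

To see this, fix $\lambda=1/2$ and let $e\to1$, so that $P_0\to1/2$. Suppose $k$ stayed bounded along a sequence. Concavity gives $2k\ge|P'(\tau_0)|\ge P_0/\tau_0$, so $\tau_0$ would stay away from zero. Since $S\to\tau\sqrt{2+\tau^2}$, Fatou's lemma then gives $I\to\infty$, which contradicts (\ref{k}).

\section{Conclusion}\label{con}

Under hypothesis (H), the identity (\ref{key}) orders the rays of all frequencies that share a turning point. It shows that homogeneous plasma moves the photon orbit, the shadow edge and the outermost image of every order outward. For the rotating EBI metric this holds at all charges, spins and couplings. The relative shift of the shadow edge grows with spin and reaches the sharp bound $1/n$ for rapidly rotating extremal holes. This corrects the conclusion of \cite{Babar,Liu} that extremal lensing is the same in plasma as in vacuum. One horizon constant, $X$, decides both the BSW effect and whether plasma spreads or compresses the high-order images. For the exact EBI horizons we found the collision threshold (\ref{thr}) and the lensing coefficient (\ref{Aex}) at arbitrary coupling.

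Some questions remain open. We have not derived (H) from the EBI field equations at arbitrary spin. The threshold (\ref{thr}) is local, and (\ref{Aex}) describes observed images only if the horizon has an asymptotically flat exterior that obeys (\ref{ext}) and lets the critical ray through. Such exteriors have not been constructed. We have made no claim about the constant term $\bar b$ of the logarithmic law.

\appendix

\section{Spin dependence of the shadow edge}\label{appA}

Put $y=x^2$. For a nondegenerate horizon, the minimum of $u(r,x)$ is attained in a compact range of radii outside the horizon, locally uniformly in $a$ and $y$. So $\ln u_c$ is Lipschitz in $y$, and almost everywhere its derivative is (\ref{du}) evaluated at a minimizing radius:
\begin{equation}
\ln\frac{\theta_\infty(x)}{\theta_\infty(0)}=\int_0^{x^2}\frac{(1-\Psi)\,dy}{2(1-y)(1-y\Psi)} .
\end{equation}
The integrand decreases with $\Psi$. It suffices to show that the minimizing radius decreases with $a$, and that $\Psi$ increases with that radius.

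With $E=1$ and $j=\ell-a$, the radial equation is
\begin{equation}
U\equiv r^2\dot r^2=K(r)+j^2\psi(r)-j^2-2aj-a^2y,\qquad K=r^2(1-y+y\psi).
\end{equation}
The ray $\ell=\ell_c$ has $j>0$. This is clear for $a\le0$. For $a>0$ the ray $j=0$ is captured, because $U=r^2(1-y)+y(2mr-a^2)>0$ on $r\ge r_H$.

Take $a_1<a_2$ so close that the minimizing radii $r_1,r_2$ lie outside both horizons. Let $j_1,j_2$ be the corresponding values of $j$. At $j=j_1$ and $a\ge a_1$,
\[
\partial_aU=-2(j_1+ay)\le-2\big[(1-y)j_1+y\,\ell_c(a_1)\big]<0 .
\]
So for $a=a_2$ the ray $j=j_1$ has $U(r_1)<0$ and is turned back. Hence $j_2<j_1$. Each $r_i$ minimizes $K+j_i^2\psi$, and adding the two resulting inequalities gives
\[
(j_1^2-j_2^2)\,[\psi(r_1)-\psi(r_2)]\le0 .
\]
Thus $r_1\ge r_2$. Equality is excluded by $K'+j_i^2\psi'=0$ and $\psi'<0$.

Now use the normalization (\ref{fam}) and put $g=1-a\Omega>0$. Then
\[
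\Psi=1-\psi g,\qquad y\Psi^2=1-(r^2+a^2)\Omega^2-\psi g^2,
\]
and the circular orbit condition $W'=0$ reads $2r\Omega^2=-\psi'g^2$. In terms of $\chi=\Psi/g=1/g-\psi$, the spin drops out:
\begin{equation}
2\chi-y\chi^2=1-\frac mr-m',\qquad \Psi=\frac{\chi}{\chi+\psi}.
\end{equation}
We have $y\chi<1$, since $g-y\Psi=\Omega(\ell_c-a)>0$. The function $1-m/r-m'$ increases with $r$, so $\chi$ does too. Because $\psi$ decreases, $\Psi$ increases strictly with $r$. Thus $\Psi(r_2)<\Psi(r_1)$. The ratio in (v) is therefore strictly increasing near every $a$, and hence on the whole interval.

\section{Deflection angle near an extremal horizon}\label{appB}

Set $E=1$, $L=(1+\epsilon)/\Omega_H$, $\zeta=(1-\omega L)/N$ and $v=\sqrt{L^2/C+x^2}$. Then $\epsilon=u/u_c-1$, $W=\zeta^2-v^2$ and $\dot\phi=L/C+\omega\zeta/N$. Let $v_H$ be the value of $v$ at $z=\epsilon=0$, so that $\zeta_H^2-v_H^2=X-x^2>0$.

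The function $N(\zeta-v)=1-\omega L-Nv$ equals $-\epsilon$ at $z=0$. By (\ref{ext}), its derivative tends to $N_1(\zeta_H-v_H)>0$ as $z,\epsilon\to0$. Choose $z_1$ so that this derivative has a positive lower bound on $(0,z_1]$ for small $\epsilon$. There is then a single turning point $z_0$ in that interval, and
\[
\epsilon/z_0\to N_1(\zeta_H-v_H).
\]
On $z\ge z_1$, $W$ has a positive lower bound and $\dot\phi=O(r^{-2})$. This region contributes $O(1)$ to (\ref{alpha}).

On $[z_0,z_1]$, $\zeta$ is bounded and $W\ge{\rm const}\,(1-z_0/z)$. After the substitution $z=z_0Y$, the integrand of $\epsilon\alpha$ is bounded by the integrable function ${\rm const}\;Y^{-2}(1-1/Y)^{-1/2}$. At fixed $Y$,
\[
v\to v_H,\qquad \zeta\to\zeta_H-\frac{\zeta_H-v_H}{Y},\qquad \epsilon\sqrt B\,\dot\phi\,dz\to\Omega_H\sqrt\Gamma\,\zeta\,d\zeta .
\]
Dominated convergence gives
\begin{equation}
\epsilon\alpha\to2\Omega_H\sqrt\Gamma\int_{v_H}^{\zeta_H}\frac{\zeta\,d\zeta}{\sqrt{\zeta^2-v_H^2}}=2\Omega_H\sqrt{\Gamma(X-x^2)} .
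\end{equation}

\section{Charges and collision thresholds}\label{appC}

The horizon of (\ref{NH}) has area element $(2\Gamma/k)\,d\tau\,d\phi$. The radial electric and magnetic fields are $\mathcal E=e\beta\cos\vartheta/\sigma$ and $\mathcal B=-e\beta\sin\vartheta/S$. The displacement field is
\[
\mathcal E\sqrt{\frac{\beta^2+\mathcal B^2}{\beta^2-\mathcal E^2}}=\frac{e\beta\cos\vartheta}{S},
\]
so its flux form is $d(q\sin\vartheta)\wedge d\phi$. Up to orientation, the Gauss and Komar integrals (2.17) and (2.18) of \cite{HHK}, in the gauge regular at the poles, become
\begin{equation}
Q=q\sin\vartheta_0,\qquad
J=\frac{2\Gamma}{k^2}\int_0^{\tau_0}\frac{P}{\sigma^2}d\tau+\frac{q^2}{2}\int_{-\vartheta_0}^{\vartheta_0}(\cos\vartheta-\cos\vartheta_0)\cos\vartheta\,d\vartheta .
\end{equation}
The last integral equals $\vartheta_0-\frac12\sin2\vartheta_0$, and $q^2=\lambda e^2\Gamma/2k^2$. From $(\tau P/\sigma)'=(\tau P'-P)/\sigma+2P/\sigma^2$ and (\ref{Peq}),
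\[
2\int_0^{\tau_0}\frac{P}{\sigma^2}d\tau=\tau_0-\lambda\int_0^{\tau_0}(\sigma-S)\,d\tau .
\]
Since $e^2/2S-(\sigma-S)=(\sigma-S)^2/2S$, these relations give (\ref{JQ}). In the Maxwell limit they reduce to $Q^2=\Gamma(1-\tau_0^2)$ and $J=\Gamma\tau_0$, which is Kerr-Newman with $\Gamma=M^2$ and $\tau_0=a/M$.

Now set $P_0=1/4$ and work to first order in $e^2$. Then
\[
\lambda e^2=\frac32\Big(1-\frac{e^2}4\Big),\qquad \lambda\frac{(\sigma-S)^2}{S}=\frac{3e^2}{8\sigma^3},\qquad P=\frac14-\tau^2-\frac34e^2Z,\qquad \vartheta=2\arctan\tau+e^2Z',
\]
where $Z''=\sigma^{-3}$ and $Z(0)=Z'(0)=0$. With $T=\arctan\frac12$, we have $Z'(\frac12)=\frac38T+\frac{23}{100}$ and $Z(\frac12)=\frac3{16}T+\frac1{40}$. Hence
\[
\tau_0=\tfrac12-\tfrac34Z(\tfrac12)e^2,\qquad \lambda I=\tfrac38Z'(\tfrac12)e^2,\qquad \vartheta_0=2T+\big(\tfrac3{20}T+\tfrac15\big)e^2 .
\]
Inserting these in (\ref{JQ}), with $\sin2T=4/5$ and $\cos2T=3/5$, gives
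\[
\frac{k^2J}{\Gamma}=\frac8{25}+\frac{1446-873T}{16000}e^2,\qquad
\frac{k^2Q^2}{\Gamma}=\frac{12}{25}\Big(1+\frac{2+9T}{40}e^2\Big).
\]
To leading order $k=4/5$ and $Q^2=3\Gamma/4$, so $e^2=\nu$. The ratio of the two expressions is (\ref{thr1}).

For the Newman-Janis metric take $r_H=1$. By (\ref{XNJ}), $X=0$ means $f=\eta_H/(3+\eta_H)$. To leading order $Q^2=3/4$ and $Q^2/\beta^2=\nu$. To first order, therefore, $\eta_H=1-\nu/2$ and $f=\frac14(1-\frac38\nu)$. Eq.~(\ref{mBI}) gives
\[
1-f=2m'(1)=Q^2\Big(1-\frac\nu4\Big),\qquad M=\frac{1+f}2+\frac{Q^2}2\Big(1-\frac\nu{20}\Big).
\]
So $Q^2=\frac34(1+\frac38\nu)$ and $M=1+\frac3{40}\nu$, and $J=M\sqrt f$ yields (\ref{thr2}).

\begin{thebibliography}{99}
\bibitem{BSW} M. Ba\~nados, J. Silk and S. M. West, Phys. Rev. Lett. \textbf{103}, 111102 (2009).
\bibitem{Wei} S.-W. Wei, Y.-X. Liu, H. Guo and C.-E. Fu, Phys. Rev. D \textbf{82}, 103005 (2010).
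\bibitem{Zas} O. B. Zaslavskii, Phys. Rev. D \textbf{82}, 083004 (2010).
\bibitem{HB} F. Hejda and J. Bi\v c\'ak, Phys. Rev. D \textbf{95}, 084055 (2017), arXiv:1612.04959.
\bibitem{Bozza} V. Bozza, Phys. Rev. D \textbf{66}, 103001 (2002); \textbf{67}, 103006 (2003).
\bibitem{KL} R. Kulsrud and A. Loeb, Phys. Rev. D \textbf{45}, 525 (1992).
\bibitem{TB} O. Yu. Tsupko and G. S. Bisnovatyi-Kogan, Phys. Rev. D \textbf{87}, 124009 (2013).
\bibitem{FBT} F. Feleppa, V. Bozza and O. Yu. Tsupko, Phys. Rev. D \textbf{110}, 064031 (2024).
\bibitem{PT} V. Perlick and O. Yu. Tsupko, Phys. Rev. D \textbf{95}, 104003 (2017).
\bibitem{BE} J. Bad\'ia and E. F. Eiroa, Phys. Rev. D \textbf{104}, 084055 (2021).
\bibitem{McM} C. McMillin, Z. Guan, O. Gartlan, L. Liu, L. Rodriguez and S. Rodriguez, arXiv:2603.11434.
\bibitem{FBG} F. Feleppa, V. Bozza and W. M. de Graaf, Phys. Rev. D \textbf{114}, 044053 (2026), arXiv:2606.29418.
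\bibitem{BWF} N. S. Barlow, S. J. Weinstein and J. A. Faber, Class. Quantum Grav. \textbf{34}, 135017 (2017).
\bibitem{Chow} S. Chowdhury, arXiv:2610.02900.
\bibitem{Babar} G. Z. Babar, F. Atamurotov, S. U. Islam and S. G. Ghosh, Phys. Rev. D \textbf{103}, 084057 (2021), arXiv:2104.00714.
\bibitem{Lomb} D. J. Cirilo Lombardo, Class. Quantum Grav. \textbf{21}, 1407 (2004).
\bibitem{Liu} C. Liu, C. Ding and J. Jing, arXiv:1610.02128.
\bibitem{CW} L. Cheng and P. Wang, arXiv:2507.00879.
\bibitem{HHK} T. Hale, R. A. Hennigar and D. Kubiz\v n\'ak, arXiv:2509.13099.
\end{thebibliography}

\end{document}
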